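\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf Extremum Principles and a Variational Iteration with a Universal\\
Convergence Rate for the Gross-Pitaevskii Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

For the repulsive Gross-Pitaevskii (GP) equation in an arbitrary trap, we prove that the particle number is a convex function of the chemical potential, and we obtain variational upper and lower bounds for the chemical potential and the wave function. The bounds lead to an iteration with one positive definite linear solve per step and no damping or inner loop. It converges monotonically to the normalized ground state. An explicit error measure contracts by a factor of at most $9/10$ at every step, whatever the trap, the coupling, the spectral gap or the mesh. In addition, the error is squared every three steps, up to a problem-dependent constant.

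\medskip\noindent
PACS number(s): 03.75.Hh, 02.60.Cb, 02.30.Xx

\section*{1. Introduction}

Since Bose-Einstein condensation was observed in alkali vapors [1], the GP equation [2] has been the standard description of a trapped dilute Bose gas at zero temperature. For repulsive interactions it has a unique positive ground state, and it follows from the many-body problem in the dilute limit [3]. This state must in general be computed, often at strong coupling or in traps with many nearly degenerate wells.

Kim and Zubarev [4] applied the construction of Gerjuoy, Rau, and Spruch [5] to this problem. They found functionals whose stationary values are the chemical potential and the wave function, and they proposed an iteration of Newton type. A stationary functional has a second-order error, but the sign and size of that error are unknown. The expected fast convergence was supported by a local argument only.

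Many methods have been analyzed since then; see the review [6]. Convergence to the ground state from nonnegative initial data has been proved for the energy-adaptive gradient flow [7,8], the damped $J$-method [9], the normalized gradient flow [10], and a splitting method [11]. The accompanying rates are local and depend on the spectrum of a linearized operator [11--13]. For the one-dimensional harmonic trap, a recent Thomas-Fermi metric gives a local rate that is uniform in the coupling [13].

The closest work concerns Newton's method. At a \emph{fixed} chemical potential, its monotone convergence goes back to Kalaba [14] and, for the discretized GP equation, to Choi et al.\ [15]. The normalization condition destroys this simple structure. The Newton-Noda iteration [16,17] restores global convergence by step halving. Huang and Yang [17] also place Newton's method inside a bisection on the chemical potential. Their bound on the number of steps involves the largest eigenvalue of the discrete Hamiltonian and inverse powers of the smallest component of the solution, so it has no continuum limit.

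In this paper, we keep the wave-function functional of Ref.~[4] and combine it with a new upper bound for the chemical potential. After $n$ linear solves, the relative errors of the chemical potential and of the density (in $L^1$) are at most $\sqrt K\,(9/10)^{n/2}$, where $K$ is an explicit function of the starting data. The convergence is eventually doubly exponential. For a large class of traps, $K$ is bounded uniformly in the strong-coupling limit. To our knowledge, no earlier method for the normalized problem has been shown to have an absolute global rate.

Section 2 collects standard properties of the equation, and section 3 proves the convexity of the particle number. Sections 4 and 5 give the bounds for the chemical potential and the wave function. The iteration is analyzed in section 6, and section 7 is a summary. The Appendix evaluates $K$ for a Thomas-Fermi start and shows that a geometric stage cannot be avoided.

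\section*{2. Nonlinear Schr\"odinger Equation}

In units with $\hbar^2/2m=1$, the ground state $\psi>0$ and its chemical potential $\mu_*$ satisfy
\[
(H+g\psi^2)\psi=\mu_*\psi,\qquad \|\psi\|=1,\qquad H=-\nabla^2+V, \tag{1}
\]
where $g>0$ is proportional to the scattering length and the number of atoms. We work on a connected open set $\Omega\subset\mathbb R^d$, $d\le3$, with Dirichlet conditions. The potential $V\ge0$ is locally bounded, and either $\Omega$ is bounded or $V\to\infty$ at infinity. Functions are real, $\|\cdot\|$ is the $L^2$ norm, and $f_+=\max(f,0)$.

Apart from the choice of a starting function, only two standard properties of $H$ are used.

\begin{itemize}
\item[(H1)] $H\ge0$ is self-adjoint with compact resolvent, and $e^{-tH}$ is positivity improving.
\item[(H2)] The domain $D(H)$ embeds continuously in $L^\infty$, and the form domain $X$ embeds continuously in $L^4$.
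\end{itemize}

The results therefore also hold for irreducible symmetric $M$-matrices, such as second-order finite-difference Hamiltonians, with integrals replaced by sums. They also cover axial vortices of winding number $k$ in an axially symmetric trap. For these one removes the axis from $\Omega$ and adds $k^2/r_\perp^2$ to $V$.

For bounded $W$, Perron-Frobenius theory [18] gives the following facts.

\begin{itemize}
\item[(P1)] The semigroup of $H+W$ preserves positivity, and the lowest eigenvalue is simple, with a positive eigenfunction. If this eigenvalue is positive, we write $H+W>0$. The inverse then maps nonzero nonnegative functions to positive ones.
\item[(P2)] If $(H+W)\phi\ge0$ for some positive $\phi\in D(H)$, then $H+W\ge0$.
\item[(P3)] If $H+W\ge0$ and $Y\ge0$ is bounded and nonzero, then $H+W+Y>0$.
\end{itemize}

We absorb the coupling by putting $u_*=\sqrt g\,\psi$. Then $u_*$ is the positive solution of
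\[
Hu+u^3=\mu u \tag{2}
\]
with $\|u\|^2=g$. Equation (2) is the Euler-Lagrange equation of
\[
E_\mu(\phi)=\langle\phi,(H-\mu)\phi\rangle+\tfrac12\int\phi^4 . \tag{3}
\]

We recall the properties of Eq.~(2); compare Refs.~[3,15]. Let $\lambda\ge0$ be the lowest eigenvalue of $H$, and let $\mu>\lambda$. Compactness of $X\subset L^2$ gives $\|\phi\|^2\le\epsilon\langle\phi,H\phi\rangle+C_\epsilon\|\phi\|_4^2$ for every $\epsilon>0$. Hence $E_\mu$ is coercive and has a nonzero minimizer $u_\mu\ge0$. Equation (2) gives $u_\mu\le(\mu+1)(H+1)^{-1}u_\mu$. Thus $u_\mu$ is bounded, belongs to $D(H)$, and is positive by (P1). For $\mu\le\lambda$ we put $u_\mu=0$.

By (P2), $B_\mu=H-\mu+u_\mu^2\ge0$. Completing the square gives
\[
E_\mu(\phi)-E_\mu(u_\mu)=\langle\phi,B_\mu\phi\rangle+\tfrac12\|\phi^2-u_\mu^2\|^2 . \tag{4}
\]
This identity holds with any positive solution in place of $u_\mu$, so the positive solution is unique.

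We call a positive $\phi\in D(H)$ a \emph{supersolution at $\nu$} if its residual $R=(H-\nu+\phi^2)\phi$ is nonnegative. It is then a supersolution at every smaller $\nu$. Since
\[
(B_\nu+\phi^2+\phi u_\nu)(\phi-u_\nu)=R, \tag{5}
\]
(P3) and (P1) give $\phi\ge u_\nu$. In particular, $u_\mu$ increases with $\mu$. The same argument gives $\phi\le u_\nu$ for a positive $\phi\in L^2\cap L^\infty$ whose residual is nonpositive when tested against all nonnegative functions in $D(H)$.

\section*{3. Convexity of the Particle Number}

In this section we study $N(\mu)=\|u_\mu\|^2$, which is proportional to the number of atoms at chemical potential $\mu$.

\medskip\noindent
{\bf Theorem 1.} {\it The function $N$ is convex on $\mathbb R$. For $\mu>\lambda$ it is smooth and $N'>0$.}

\medskip
To prove this, let $\mu>\lambda$, $u=u_\mu$ and $B=B_\mu$. The linearization of Eq.~(2) is $J_\mu=B+2u^2>0$. The implicit function theorem in $D(H)$ therefore continues $u$ smoothly in $\mu$. The continued solution is an eigenfunction of $H-\mu+u^2$ with eigenvalue zero. By continuity this remains the lowest eigenvalue, so the solution remains positive.

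Put $L=\partial_\mu u$, which up to sign and scale is the auxiliary function of Ref.~[4]. Differentiating Eq.~(2) twice gives
\[
J_\mu L=u,\qquad J_\mu\,\partial_\mu L=2L-6uL^2 . \tag{6}
\]
Thus $L>0$, and
\[
N'=2\langle u,L\rangle>0,\qquad
N''=2\|L\|^2+2\langle L,J_\mu\partial_\mu L\rangle=6\|L\|^2-12\int uL^3 . \tag{7}
\]

For $c>0$, let $y=L-cu$ and let $A$ be the set where $y>0$. Since $e^{-tB}$ preserves positivity and fixes $u$,
\[
\langle u1_A,e^{-tB}y\rangle\le\langle u,e^{-tB}y_+\rangle=\langle u,y_+\rangle=\langle u1_A,y\rangle .
\]
Differentiation at $t=0$ gives $\langle u1_A,By\rangle\ge0$. But $By=BL=u-2u^2L$, so
\[
\int_{L/u>c}u^2\ \ge\ 2\int_{L/u>c}u^3L . \tag{8}
\]
We multiply by $2c$ and integrate over $c>0$. The result is $\|L\|^2\ge2\int uL^3$, that is, $N''\ge0$.

Finally, $\int u_\mu^4=\langle u_\mu,(\mu-H)u_\mu\rangle\le(\mu-\lambda)N(\mu)$. Hence $u_\mu$ decreases to zero as $\mu\downarrow\lambda$, and $N$ is continuous at $\lambda$. This completes the proof.

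\medskip
It follows that $N(\mu_*)=g$ has exactly one root. Since $N(0)=0$, the ratio $N(\mu)/\mu$ is nondecreasing for $\mu>0$, and
\[
s_*:=N'(\mu_*)\ge g/\mu_*,\qquad N(\mu)-g\ge s_*(\mu-\mu_*). \tag{9}
\]
By Eq.~(4), $u_*=u_{\mu_*}$ minimizes $E_0$ at fixed norm. Also $g\mu_*=\langle u_*,Hu_*\rangle+\int u_*^4\le2E_0(u_*)$. Every normalized trial function $\psi_t\in X$ therefore gives the rough bound
\[
\mu_*\le2\langle\psi_t,H\psi_t\rangle+g\int\psi_t^4 . \tag{10}
\]

\section*{4. Extremum Principles for the Chemical Potential}

We first need a computable measure of the quality of a trial function. For a supersolution $\phi$ at $\nu$ with residual $R$, define
\[
\Gamma(\phi,\nu)=\int\phi^4\,h(R/\phi^3),\qquad
h(y)=\begin{cases}y^2/2,&0\le y\le1,\\ y-1/2,&y\ge1.\end{cases} \tag{11}
\]
It is finite, because $h(y)\le y$ gives $\Gamma\le\langle R,\phi\rangle$. It is the usual duality gap for $E_\nu$, and it satisfies
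\[
0\le E_\nu(\phi)-E_\nu(u_\nu)\le\Gamma(\phi,\nu). \tag{12}
\]
To see this, put $W=\nu-H\phi/\phi=\phi^2-R/\phi$. Then $W_+\le\phi^2$ is bounded and $(H-\nu+W_+)\phi\ge0$. By (P2),
\[
H-\nu+W_+\ge0 . \tag{13}
\]
Hence $E_\nu(f)\ge\int(\frac12f^4-W_+f^2)\ge-\frac12\int W_+^2$ for all $f\in X$. On the other hand, $E_\nu(\phi)+\frac12\int W_+^2=\int(\frac12\phi^4-W\phi^2+\frac12W_+^2)=\Gamma$. This proves Eq.~(12).

Now take two supersolutions, $\phi$ at $\nu$ and $\bar\phi$ at $\bar\nu$, with $\mu_*\le\nu<\bar\nu$ and $\|\phi\|\le\|\bar\phi\|$. Write
\[
U=\|\phi\|^2-g,\qquad \bar U=\|\bar\phi\|^2-g,\qquad \Delta=\bar\nu-\nu,\qquad \Gamma=\Gamma(\phi,\nu),
\]
and introduce the corrected secant slope
\[
\Sigma=\frac{\Big(\sqrt\Gamma+\sqrt{\Gamma+2\Delta(\bar U-U)}\Big)^2}{2\Delta^2}. \tag{14}
\]

\medskip\noindent
{\bf Theorem 2.} {\it For all such trial functions,
\[
\frac{\nu g}{\|\phi\|^2}\ \le\ \mu_*\ \le\ \bar\nu-\frac{\bar U}{\Sigma}, \tag{15}
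\]
and both bounds are attained at $\phi=u_*$, $\nu=\mu_*$. Moreover, $\sigma=\bar U/(\bar\nu-\mu_*)$ satisfies $s_*\le\sigma\le\Sigma$ and
\[
U\le\sigma(\nu-\mu_*)+\sqrt{2\sigma\Gamma}. \tag{16}
\]}

The lower bound follows from $g/\mu_*\le N(\nu)/\nu\le\|\phi\|^2/\nu$. The inequality $\sigma\ge s_*$ follows from Eq.~(9) and $N(\bar\nu)-g\le\bar U$.

To prove Eq.~(16), put $\delta=\nu-\mu_*$. By convexity, $N(\mu)-g\le\sigma(\mu-\mu_*)$ on $[\mu_*,\bar\nu]$. Stationarity of $E_\mu$ at $u_\mu$ gives $\frac{d}{d\mu}E_\mu(u_\mu)=-N(\mu)$. For $0\le s\le\Delta$ we therefore have
\begin{align*}
0\le E_{\nu+s}(\phi)-E_{\nu+s}(u_{\nu+s})
&\le\Gamma-sU+\int_\nu^{\nu+s}(N(\mu)-g)\,d\mu\\
&\le\Gamma-s(U-\sigma\delta)+\tfrac12\sigma s^2 .
\end{align*}
If $U\le\sigma\delta$, Eq.~(16) is trivial. Otherwise take $s=(U-\sigma\delta)/\sigma$, which is at most $(\bar U-\sigma\delta)/\sigma=\Delta$. This gives $(U-\sigma\delta)^2\le2\sigma\Gamma$, which is Eq.~(16).

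Since $\sigma\delta=\bar U-\sigma\Delta$, Eq.~(16) says that $S=\sigma$ satisfies
\[
S\Delta\le\bar U-U+\sqrt{2S\Gamma}. \tag{17}
\]
This is a quadratic inequality in $\sqrt S$, and it holds exactly for $0\le S\le\Sigma$. Thus $\sigma\le\Sigma$, which is the upper bound in Eq.~(15). At the exact solution $U=\Gamma=0$ and $\Sigma=\bar U/\Delta$, so both bounds equal $\mu_*$.

\section*{5. Extremum Principles for the Wave Function}

We call a nonzero $\phi\ge0$ in $L^2\cap L^\infty$ \emph{admissible at $\nu$} if $H-\nu+3\phi^2>0$. For such $\phi$, the ground-state functional in Eq.~(38) of Ref.~[4] is
\[
Q_\nu(\phi)=2(H-\nu+3\phi^2)^{-1}\phi^3 . \tag{18}
\]
The function $v=Q_\nu(\phi)$ is positive, and
\[
(H-\nu+v^2)v=(\phi-v)^2(v+2\phi)\ge0 . \tag{19}
\]
Thus $v$ is a supersolution and $v\ge u_\nu$. For $\nu\ge\mu_*$ this gives the minimum principle
\[
u_*(\vec r)\le Q_\nu(\phi)(\vec r), \tag{20}
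\]
with equality at $\phi=u_*$, $\nu=\mu_*$. This is Kalaba's quasilinearization bound [14]. Theorem 2 supplies the values of $\nu$ needed to apply it to the normalized state.

There is a complementary maximum principle, which also requires one linear solve.

\medskip\noindent
{\bf Theorem 3.} {\it Let $\nu\le\mu_*$ and let $\phi\in D(H)$ be positive. Suppose that $W=\nu-H\phi/\phi$ is bounded and $H-\nu+3W>0$. Put $w=2(H-\nu+3W)^{-1}\phi^3$. If $\phi/w$ is bounded, then
\[
u_*(\vec r)\ge\big[\phi(\vec r)^3/w(\vec r)\big]^{1/2}, \tag{21}
\]
with equality at $\phi=u_*$, $\nu=\mu_*$.}

\medskip
The condition on $\phi/w$ is automatic for a supersolution at $\nu$, since then $(H-\nu+3W)\phi=2W\phi\le2\phi^3$ and $w\ge\phi$.

The proof follows the semigroup proof of Kato's inequality [19]. Put $c=(\phi/w)^{1/2}$ and $\chi=c\phi$. For every constant $a\ge0$ we have $2\chi\ge3a\phi-a^3w$, with equality where $a=c$. We apply $e^{-tH}$ for all rational $a$ and then let $a$ tend to $c(\vec r)$. This gives
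\[
2(1-e^{-tH})\chi\le3c\,(1-e^{-tH})\phi-c^3(1-e^{-tH})w .
\]
Divide by $t$, test against a nonnegative function in $D(H)$, and let $t\to0$. Using $c^3w=\chi$, we obtain in the weak sense
\[
2H\chi\le3(\nu-W)\chi-(\nu-3W)\chi-2\chi^3=2\nu\chi-2\chi^3 .
\]
By section 2, $\chi\le u_\nu\le u_*$. At the exact solution $W=u_*^2$ and $w=u_*$, which gives equality.

\medskip
We also need to know how much one application of $Q_\nu$ gains. Let $\phi$ be a supersolution at $\nu$. It is admissible by (P2) and (P3). For $v=Q_\nu(\phi)$, the difference $f=\phi-v=(H-\nu+3\phi^2)^{-1}R$ is nonnegative. We claim that
\[
3\,\Gamma(v,\nu)\le E_\nu(\phi)-E_\nu(v),\qquad \Gamma(v,\nu)\le16\int f^4 . \tag{22}
\]

Put $x=f/v$. By Eq.~(19), the residual of $v$ is $v^3y$ with $y=x^2(3+2x)$, and $y\le1$ exactly when $x\le\frac12$. Equation (13), applied to $v$, gives $\langle f,(H-\nu)f\rangle\ge-\int v^4x^2(1-y)_+$. Expanding about $v$, we find
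\begin{align*}
E_\nu(\phi)-E_\nu(v)&=\langle f,(H-\nu)f\rangle+\int v^4\big(2xy+3x^2+2x^3+\tfrac12x^4\big)\\
&\ge\int v^4D,\qquad D=3x^2-x^2(1-y)_++8x^3+\tfrac92x^4 .
\end{align*}
For $x\le\frac12$ we have $h(y)\le8x^4$ and $D\ge2x^2+8x^3\ge24x^4$. For $x\ge\frac12$ we have $h(y)\le y\le16x^4$ and
\[
D-3h(y)=\tfrac92x^4+2x^3-6x^2+\tfrac32\ge\tfrac{17}{54},
\]
the minimum being at $x=\frac23$. This proves Eq.~(22).

\section*{6. Variational-Iteration Method}

Choose $\mu_1\ge\mu_*$, for instance from Eq.~(10), and any $\mu_0>\mu_1$. Let $\phi_0$ be any supersolution at $\mu_0$. One may take $\phi_0=Q_{\mu_0}(\phi_t)$ for any admissible $\phi_t$. By (P3), every $\phi_t\ge(\mu_0-V)_+^{1/2}$ in $L^2\cap L^\infty$ is admissible. We write
\[
U_n=\|\phi_n\|^2-g,\qquad \Gamma_n=\Gamma(\phi_n,\mu_n),\qquad t_n=\mu_n-\mu_{n+1},
\]
and put $S_0=U_0/t_0$. For $n\ge1$ the iteration is
\begin{gather}
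(H-\mu_n+3\phi_{n-1}^2)\,\phi_n=2\phi_{n-1}^3, \tag{23}\\
S_n=\min\left\{S_{n-1},\
\frac{\big(\sqrt{\Gamma_n}+\sqrt{\Gamma_n+2t_{n-1}(U_{n-1}-U_n)}\big)^2}{2t_{n-1}^2}\right\}, \tag{24}\\
\mu_{n+1}=\mu_n-\frac{\big(U_n-\sqrt{2S_n\Gamma_n}\big)_+}{S_n}. \tag{25}
\end{gather}
If $t_{n-1}=0$, we set $S_n=S_{n-1}$. By Eq.~(19), $\Gamma_n$ is an explicit integral of $\phi_{n-1}$ and $\phi_n$. Each step thus costs one linear solve and two integrals.

To state the result, put $\psi_n=\phi_n/\sqrt g$, $\delta_n=\mu_n-\mu_*$ and $\Phi_n=E_{\mu_*}(\phi_n)-E_{\mu_*}(u_*)$, and define
\[
K=\mu_1S_0\,(U_0^2+2S_0\Gamma_0)/g^3 . \tag{26}
\]

\medskip\noindent
{\bf Theorem 4.} {\it The operator in Eq.~(23) is positive definite at every step, and the following statements hold for all $n\ge0$.

(a) The iteration is monotone and encloses the chemical potential:
\[
\psi\le\psi_{n+1}\le\psi_n,\qquad \mu_n/\|\psi_n\|^2\le\mu_*\le\mu_{n+1}\le\mu_n . \tag{27}
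\]

(b) It converges at a universal rate:
\[
\frac{\delta_n}{\mu_*}\le\int|\psi_n^2-\psi^2|\le\sqrt K\Big(\frac9{10}\Big)^{n/2},\qquad
\frac{\Phi_n}{g\mu_*}\le K\Big(\frac9{10}\Big)^n . \tag{28}
\]

(c) There is a constant $C$, depending on the problem and the start but not on $n$, such that
\[
\Phi_{n+3}\le C\Phi_n^2,\qquad
\delta_n^2+\|\phi_n-u_*\|_X^2+\|\phi_{n+1}-u_*\|_\infty^2\le C\Phi_n . \tag{29}
\]}

The density error in Eq.~(28) equals $\|\psi_n\|^2-1$, so it is known exactly during the computation. It also bounds $\|\psi_n-\psi\|^2$.

\medskip\noindent
{\it Monotonicity.} Put $z_n=\sqrt{2S_n\Gamma_n}$ and $\sigma_k=U_k/\delta_k$. Suppose that the iteration is defined up to $\mu_n$, and that $\mu_n\ge\mu_*$. The function $\phi_{n-1}$ is a supersolution at $\mu_n$. By section 5, $\phi_n$ exists and is a supersolution at $\mu_n$, and $u_*\le u_{\mu_n}\le\phi_n\le\phi_{n-1}$.

There is an index $k<n$ with $\mu_k>\mu_n$ and $\sigma_k\le S_n$. If the second entry in Eq.~(24) gives the minimum, Theorem 2 shows that $k=n-1$ works. Otherwise we keep the previous index, starting from $\sigma_0\le S_0$. Equation (16) for the trial functions $\phi_k$ and $\phi_n$ now gives $U_n\le S_n\delta_n+z_n$. Hence $t_n\le\delta_n$, which closes the induction. Together with Eq.~(15), this proves (a). It also shows that
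\[
g/\mu_1\le g/\mu_*\le s_*\le S_n\le S_{n-1}. \tag{30}
\]

\medskip\noindent
{\it Universal rate.} The iterates satisfy three inequalities:
\begin{gather}
U_n-z_n\le S_nt_n\le U_n\qquad(n\ge0), \tag{31}\\
S_nt_{n-1}\le U_{n-1}-U_n+z_n\qquad(n\ge1), \tag{32}\\
3\Gamma_n\le\Gamma_{n-1}+t_{n-1}(U_{n-1}-U_n)\qquad(n\ge1). \tag{33}
\end{gather}
The first follows from Eq.~(25) and the definition of $S_0$. The second is Eq.~(17), and it is trivial if $t_{n-1}=0$. For the third, Eq.~(22) gives
\begin{align*}
3\Gamma_n&\le E_{\mu_n}(\phi_{n-1})-E_{\mu_n}(\phi_n)\\
&=E_{\mu_{n-1}}(\phi_{n-1})-E_{\mu_{n-1}}(\phi_n)+t_{n-1}(U_{n-1}-U_n),
\end{align*}
and the last energy difference is at most $\Gamma_{n-1}$ by Eq.~(12).

We now show that
\[
P_n:=S_n(U_n^2+z_n^2)\quad\text{satisfies}\quad P_n\le\tfrac9{10}P_{n-1}. \tag{34}
\]
The idea of following a product of residual and slope comes from Radzik's analysis of the scalar Newton-Dinkelbach method [20]. Here $N(\mu)$ is never evaluated exactly, and the term $z_n^2$ accounts for this.

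If $U_{n-1}=0$, then $\phi_{n-1}=u_*$ and $\mu_{n-1}=\mu_*$, so $P_{n-1}=P_n=0$. Otherwise put
\[
\rho=\frac{S_n}{S_{n-1}},\quad a=1-\frac{U_n}{U_{n-1}},\quad
\tau=\frac{S_{n-1}t_{n-1}}{U_{n-1}},\quad
\zeta=\frac{z_{n-1}}{U_{n-1}},\quad \xi=\frac{z_n}{U_{n-1}} .
\]
Then $\rho,a,\tau\in[0,1]$, and Eqs.~(31)--(33) imply
\[
\tau\ge1-\zeta,\qquad \rho\tau\le a+\xi,\qquad 3\xi^2\le\rho(\zeta^2+2\tau a)\le\zeta^2+2a .
\]
With $q(a)=1-\frac43a+a^2$, which is at most $1$ on $[0,1]$, we get
\[
\frac{P_n}{P_{n-1}}=\rho\,\frac{(1-a)^2+\xi^2}{1+\zeta^2}\le\rho\,\frac{q(a)+\zeta^2/3}{1+\zeta^2}.
\]
There are three cases.
\begin{itemize}
\item If $\zeta\ge\frac37$, the last fraction is at most $\frac{52}{58}<\frac9{10}$.
\item If $a\ge\frac1{12}$, then $q(a)\le\frac{129}{144}<\frac9{10}$, and the fraction is again less than $\frac9{10}$.
\item Otherwise $\xi^2<\frac13(\frac9{49}+\frac16)<(\frac7{20})^2$. Then $\rho\le\frac{a+\xi}{1-\zeta}<\frac74(\frac1{12}+\frac7{20})<\frac9{10}$, while the fraction is at most $1$.
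\end{itemize}
This proves Eq.~(34).

By Eq.~(30), it follows that $U_n^2+z_n^2\le g^2K(9/10)^n$. Since $\phi_n\ge u_*$, we have $\int|\psi_n^2-\psi^2|=U_n/g$. Equation (9) gives $\delta_n\le U_n/s_*\le\mu_*U_n/g$. Finally, Eq.~(12) gives $E_{\mu_n}(\phi_n)\le E_{\mu_n}(u_*)+\Gamma_n$, that is,
\[
\Phi_n\le\Gamma_n+\delta_nU_n . \tag{35}
\]
The right side is at most $(\mu_*/g)(z_n^2+U_n^2)$. This proves (b).

\medskip\noindent
{\it Quadratic convergence.} Let $\gamma$ be the minimum over $[\mu_*,\mu_0]$ of the lowest eigenvalue of $J_\mu$. It is positive by continuity. Below, $C$ denotes various constants independent of the indices. For $\phi\ge u_\mu$, Eq.~(4) and $B_\mu u_\mu=0$ give
\[
E_\mu(\phi)-E_\mu(u_\mu)\ge\langle\phi-u_\mu,J_\mu(\phi-u_\mu)\rangle . \tag{36}
\]

Put $e_n=\phi_n-u_*$. Since $J_{\mu_*}\ge\gamma$ and $J_{\mu_*}\ge H-\mu_*$, we obtain $\|e_n\|_X^2\le C\Phi_n$. Also $s_*\delta_n\le U_n\le2\|\phi_0\|\,\|e_n\|$, so $\delta_n^2\le C\Phi_n$. All iterates are bounded by $\|\phi_0\|_\infty$. Subtracting Eq.~(2) from Eq.~(23) therefore gives $\|He_{n+1}\|\le C(\|e_n\|+\delta_n)$. With (H2), this proves the second part of Eq.~(29).

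Now fix $j$ and put $\eta=\Phi_j$. For $k>j$ we have $0\le\phi_{k-1}-\phi_k\le e_j$. Equation (22) and (H2) then give $\Gamma_k\le C\eta^2$. Equations (12) and (36) give $\|\phi_k-u_{\mu_k}\|\le C\eta$, and hence $U_k\le N(\mu_k)-g+C\eta$. By Eq.~(7), $N''\le6\|\phi_0\|^2/\gamma^2$ on $[\mu_*,\mu_0]$. Since $\delta_k^2\le\delta_j^2\le C\eta$, there is a constant $C_1$ such that
\[
s_*\delta_k\le U_k\le s_*\delta_k+C_1\eta,\qquad z_k\le C_1\eta\qquad(k>j). \tag{37}
\]

We claim that $\delta_{j+3}\le C\eta$. This is clear if $s_*\delta_{j+1}\le2C_1\eta$. Otherwise Eqs.~(31) and (37) give $t_{j+1}\ge s_*\delta_{j+1}/(2S_0)>0$, and Eqs.~(32) and (37) give $(S_{j+2}-s_*)t_{j+1}\le2C_1\eta$. Using Eq.~(31) once more, we find
\[
S_{j+2}\,\delta_{j+3}\le(S_{j+2}-s_*)\,\delta_{j+2}+z_{j+2}
\le\Big(\frac{4S_0}{s_*}+1\Big)C_1\eta .
\]
The claim follows because $S_{j+2}\ge s_*$. Equations (35) and (37) now give $\Phi_{j+3}\le C\eta^2$, which completes the proof of Theorem 4.

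\medskip
Parts (b) and (c) can be combined. Take $C\ge1$. By (b), $C\Phi_{n_0}\le\frac12$ for some $n_0\le1+10\,[\ln(2Cg\mu_*K)]_+$. For $\epsilon\le\frac12$, part (c) then gives $\Phi_n\le\epsilon$ after
\[
n=n_0+3\lceil\log_2\log_2(1/\epsilon)\rceil \tag{38}
\]
steps. The constants in the proof grow at most polynomially in $1/\gamma$. A small gap therefore delays the quadratic stage only logarithmically, and it does not enter (b) at all.

\section*{7. Summary and Conclusions}

We have shown that the particle number of a repulsive condensate is convex in the chemical potential for every trap. We have also obtained upper and lower bounds for the chemical potential and the wave function, each attained at the exact solution. The upper bounds define a monotone iteration which uses one linear solve per step, contracts by an absolute factor from the first step, and is eventually quadratic.

The wave-function step is that of Ref.~[4], but the update of the chemical potential is different, and we make no claim about the original update. The counts refer to exact linear solves, and no numerical tests are reported. The proofs use positivity and repulsion, so they do not cover attractive gases or vortex lattices.

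\begin{center}
{\bf Appendix}
\end{center}

We give two examples. The first shows that $K$ is controlled by the size of the trap alone. Take $\mu_0=2\mu_1$, $\phi_t=(\mu_0-V)_+^{1/2}$ and $\phi_0=Q_{\mu_0}(\phi_t)$. Let $\omega$ be the volume of the set $\{V<2\mu_0\}$, and put $M=\mu_0\omega/g$. Then
\[
K\le22M^3 . \tag{A.1}
\]

Indeed, $\phi_0$ solves
\[
-\nabla^2\phi_0+(V-\mu_0)_+\phi_0=2\phi_t^2(\phi_t-\phi_0).
\]
Testing with $(\phi_0-\sqrt{\mu_0})_+$ gives $\phi_0^2\le\mu_0$. Testing with $\phi_0$ gives
\[
\int(V-\mu_0)_+\phi_0^2\le\tfrac12\int\phi_t^4\le\tfrac12\mu_0^2\omega .
\]
Splitting the domain at $V=2\mu_0$, we obtain $\|\phi_0\|^2\le\frac32Mg$. By Eq.~(19),
\[
\Gamma_0\le\int(\phi_0^4-3\phi_t^2\phi_0^2+2\phi_t^3\phi_0)
\le\mu_0\|\phi_0\|^2+\tfrac13\int\phi_t^4\le4\mu_1Mg .
\]
Since $S_0=U_0/\mu_1$, Eq.~(26) gives $K\le\frac32M(\frac94M^2+12M^2)$, which implies Eq.~(A.1).

Note that $M\ge\frac23$, because $\|\phi_0\|^2\ge g$. By Eq.~(28), the chemical potential and the density have relative error at most $\epsilon<1$ as soon as
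\[
n\ge31+30\ln M+19\ln(1/\epsilon). \tag{A.2}
\]

Suppose now that $\Omega=\mathbb R^d$ and $c_1r^p-c_2\le V\le c_3(1+r^p)$, with $p,c_1>0$. This includes a harmonic trap with any bounded lattice or disorder added. For $g\ge1$, use in Eq.~(10) a fixed smooth bump dilated to radius $g^{1/(p+d)}$. This gives $\mu_1=O(g^{p/(p+d)})$ and $\omega=O(g^{d/(p+d)})$, so $M=O(1)$. The number of steps in Eq.~(A.2) is therefore bounded uniformly in $g\ge1$ and over all such potentials with given $p,c_1,c_2,c_3$.

The second example shows that Eq.~(28) cannot be replaced by a gap-independent bound that decays faster than geometrically. Take two wells with
\[
H=\begin{pmatrix}\kappa&-\kappa\\-\kappa&1+\kappa\end{pmatrix},\qquad
g=1,\qquad \phi_0=(2,2),\qquad \mu_0=4,\qquad \mu_1=2, \tag{A.3}
\]
and let $\kappa\downarrow0$. The vector $\phi_0$ is a supersolution at $\mu_0$, and $K$ does not depend on $\kappa$. At $\kappa=0$, the energy of a unit vector $(x,y)$ is $\frac12+y^4$. Hence $u_*\to(1,0)$ and $\mu_*\to1$.

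Let $p_n$ be the second component of $\phi_n$. For any nonincreasing sequence $\mu_n\ge\mu_*$, Eq.~(23) gives
\[
p_n\ge\frac{2p_{n-1}^3}{3p_{n-1}^2+(1+\kappa-\mu_*)_+}.
\]
By induction, $\liminf_{\kappa\to0}p_n\ge2(2/3)^n$. For each fixed $n$, the density error is therefore at least $4(4/9)^n-o(1)$. For monotone iterations of the form (23), the worst-case number of steps is thus of order $\ln(1/\epsilon)$, as in Theorem 4. We do not claim that the constant $9/10$ is optimal.

\begin{center}
{\bf References}
\end{center}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item M. H. Anderson et al., Science {\bf 269}, 198 (1995); K. B. Davis et al., Phys. Rev. Lett. {\bf 75}, 3969 (1995).
\item L. P. Pitaevskii, Sov. Phys. JETP {\bf 13}, 451 (1961); E. P. Gross, Nuovo Cimento {\bf 20}, 454 (1961).
\item E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000).
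\item Y. E. Kim and A. L. Zubarev, {\it A Unified Construction of Variational Methods for the Nonlinear Schr\"odinger Equation}, arXiv preprint (September 1997).
\item E. Gerjuoy, A. R. P. Rau, and L. Spruch, Rev. Mod. Phys. {\bf 55}, 725 (1983).
\item P. Henning and E. Jarlebring, SIAM Rev. {\bf 67}, 256 (2025).
\item P. Henning and D. Peterseim, SIAM J. Numer. Anal. {\bf 58}, 1744 (2020).
\item M. Hauck, Y. Liang, and D. Peterseim, {\it Positivity preserving finite element method for the Gross-Pitaevskii ground state: discrete uniqueness and global convergence}, preprint (2024).
\item R. Altmann, P. Henning, and D. Peterseim, {\it The $J$-method for the Gross-Pitaevskii eigenvalue problem}, arXiv:1908.00333.
\item Feng, Tang, and Wang (2025), as reviewed in section 1.2 of Ref.~[11].
\item J. Li, S. Zheng, and X. Zhang, {\it Global convergence of an efficient splitting method for the defocusing Gross-Pitaevskii ground state problem}, arXiv:2609.13509.
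\item P. Henning, Math. Models Methods Appl. Sci. {\bf 33}, 1517 (2023).
\item S. Zheng and X. Zhang, {\it Riemannian Hessian analysis of Sobolev gradient flows for the Gross-Pitaevskii ground state problem}, arXiv:2610.12833.
\item R. Kalaba, RAND Paper P-1163 (1957); J. Math. Mech. {\bf 8}, 519 (1959).
\item Y. S. Choi, I. Koltracht, P. J. McKenna, and N. Savytska, Linear Algebra Appl. {\bf 357}, 217 (2002).
\item C.-S. Liu, {\it A positivity preserving iterative method for finding the ground states of saturable nonlinear Schr\"odinger equations}, arXiv:1907.04644.
\item P. Huang and Q. Yang, {\it Newton-based methods for finding the positive ground state of Gross-Pitaevskii equations}, arXiv:2104.06606.
\item M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), section XIII.12.
\item B. Simon, Indiana Univ. Math. J. {\bf 26}, 1067 (1977).
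\item T. Radzik, in {\it Proceedings of the 33rd IEEE Symposium on Foundations of Computer Science} (1992), p.~659; see also D. Dadush, Z. K. Koh, B. Natura, and L. A. V\'egh, Math. Oper. Res. {\bf 48}, 1934 (2023).
\end{enumerate}

\end{document}
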